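\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\HH}{\mathcal H}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\begin{center}
{\bf Completeness of zero-order characteristics of conservation laws\\ of chiral-type systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Balandin constructed zero-order characteristics of conservation laws of a chiral-type system from its Lax representation and asked when there are no others. We prove a converse of his theorem for regular Lax representations in an arbitrary simple Lie algebra: on a dense open set, every zero-order characteristic is a combination of his with functional coefficients. We obtain sharp bounds for the number of characteristics and the exact range of the number of fields in which the coefficients must be constant. Outside this range we construct systems with additional conservation laws.
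\end{abstract}

\section{Introduction}

We study conservation laws of the chiral-type systems
\begin{equation}\label{sys}
\Delta^\alpha\equiv U^\alpha_{xy}+G^\alpha_{\beta\gamma}U^\beta_xU^\gamma_y+Q^\alpha=0,\qquad \alpha=1,\dots,n,
\end{equation}
whose coefficients depend on $U=(U^1,\dots,U^n)$. Repeated indices are summed. The point $U$ runs over a ball $V$. Either $V\subset\mathbb R^n$ and all data are smooth, or $V\subset\mathbb C^n$ and all data are holomorphic.

A 1-form $R=R_\alpha(U)dU^\alpha$ is a \emph{zero-order characteristic} if $R_\alpha\Delta^\alpha$ is a total divergence \cite{Olver}. We denote the linear space of such forms by $\mathcal C$.

Suppose that \eqref{sys} has a Lax representation in a Lie algebra $\g$:
\begin{equation}\label{lax}
\begin{gathered}
D_y\widetilde A-D_x\widetilde B+[\widetilde A,\widetilde B]=S_\alpha\Delta^\alpha,\\
\widetilde A=A_\alpha U^\alpha_x+M,\qquad \widetilde B=B_\alpha U^\alpha_y+N,
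\end{gathered}
\end{equation}
where $A_\alpha,B_\alpha,M,N$ are $\g$-valued functions on $V$. The collection $S_\alpha$ is the characteristic element of Marvan \cite{Mar}; see also \cite{Jah}.

Balandin \cite{Bal15} proved that, for every symmetric ad-invariant form $f$ on $\g$, the forms
\begin{equation}\label{bal}
f(S_\alpha,M,\dots,M)\,dU^\alpha,\qquad f(S_\alpha,N,\dots,N)\,dU^\alpha
\end{equation}
belong to $\mathcal C$. Let $\mathcal B\subset\mathcal C$ be their linear span. He left open how many characteristics arise in this way and when $\mathcal B=\mathcal C$ \cite[Remarks 6 and 9]{Bal15}.

His later papers treat Killing and parallel tensors and first-order characteristics \cite{Bal16}, necessary conditions for a Lax representation \cite{Bal19}, and the existence of at least one pointwise cosymmetry for torsion-free curved systems with a regular Lax matrix \cite{Bal24}. For non-abelian Toda models, the Drinfeld--Sokolov method yields infinite series of conservation laws \cite{FP}. These results construct conserved objects. To our knowledge, no converse of the theorem of \cite{Bal15} has been proved.

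Let $\g$ be complex simple, or a real form of such an algebra, of rank $r$. Let $\m$ and $\n$ be the centralizers of $M$ and $N$. We call the representation \eqref{lax} \emph{regular} if at every point of $V$:

1) $S_1,\dots,S_n$ are linearly independent;

2) $M$ and $N$ are regular semisimple;

3) $S_1,\dots,S_n$, $\m$ and $\n$ together span $\g$.

\medskip
\textbf{Remark 1}. Condition 3) is automatic for $n=\dim\g$. In general it is a condition of general position on the pair $(M,N)$; see Remark 3.

\medskip
The aim of this paper is to determine $\mathcal C$ for regular representations. Put
\begin{equation}\label{k}
k=n-\dim\g+2r .
\end{equation}
The main result (Theorem 2) says that, on a dense open set, the values of the forms in $\mathcal C$ and of those in $\mathcal B$ fill the same $k$-dimensional space of covectors. From it we deduce (Theorem 3) that, for $r\ge2$,
$$
r\le k\le 2r,\qquad k\le\dim\mathcal C\le k+\tfrac12(k-r)(k-r-1),
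$$
and that both bounds on $\dim\mathcal C$ are attained for every $\g$ and every $k$. In particular, $\mathcal B=\mathcal C$ if $n\le\dim\g-r+1$, and this can fail for each larger $n\le\dim\g$. The case $r=1$ is also settled.

\medskip
\textbf{Remark 2}. The proof uses a space of functions closed under the scalar product of gradients. The corresponding operation on vector fields is the symmetric product of Lewis and Murray \cite{LM}. The relation of such function spaces to equidistant foliations is the subject of \cite{MR}. We borrow these ideas but use no theorem from these papers.

\section{Main theorems and examples}

Regard $A=A_\alpha dU^\alpha$, $B=B_\alpha dU^\alpha$ and $S=S_\alpha dU^\alpha$ as $\g$-valued 1-forms. Put
$$
\nabla^B=d-\ad B,\qquad F^B(X,Y)=dB(X,Y)-[BX,BY],
$$
and define $\nabla^A$, $F^A$ in the same way. Let $d^B$ be the exterior covariant derivative of $\nabla^B$, and let $[S,S](X,Y)=[SX,SY]$. The connection of the system is given by $\nabla_{\partial_\gamma}\partial_\beta=G^\alpha_{\beta\gamma}\partial_\alpha$. Its torsion is $\Theta(X,Y)=\nabla_XY-\nabla_YX-[X,Y]$.

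Comparison of coefficients in \eqref{lax} gives (cf.\ \cite{Bal16})
\begin{gather}
S=A-B,\qquad \nabla^BM=0,\qquad \nabla^AN=0,\qquad S(Q)=[M,N],\label{str1}\\
S(\nabla_YX)=\nabla^B_Y(SX)+F^B(Y,X).\label{str2}
\end{gather}
Thus $M$ and $N$ each stay in one adjoint orbit, $F^B$ takes values in $\m$, and $F^A$ takes values in $\n$. Antisymmetrizing \eqref{str2}, we get
\begin{equation}\label{tor}
S\circ\Theta=d^BS+2F^B=F^A+F^B+[S,S].
\end{equation}

For a 1-form $R$ write $\nabla R(Y,X)=(\nabla_YR)(X)$. Then
$$
R_\alpha\Delta^\alpha=D_y(R(U_x))-\nabla R(U_y,U_x)+R(Q).
$$
Hence $R\in\mathcal C$ iff $\nabla R$ is skew and closed and $R(Q)$ is constant \cite[Theorem 2]{Bal15}. If $\nabla R$ is skew, then
\begin{equation}\label{dR}
dR=2\nabla R+R\circ\Theta .
\end{equation}
So the criterion can be written as
\begin{equation}\label{crit}
\nabla R\ \text{is skew},\qquad d(R\circ\Theta)=0,\qquad R(Q)=\text{const}.
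\end{equation}
The first condition is the Killing equation. Therefore $R\in\mathcal C$ is determined by the values of $R$ and $\nabla R$ at one point.

We begin with an elementary extension of the direct theorem, valid for any Lie algebra.

\begin{theorem}
Let $\xi:V\to\g^*$ be parallel with respect to $\nabla^B$ and vanish on $[M,\g]$, or be parallel with respect to $\nabla^A$ and vanish on $[N,\g]$. Then $\xi\circ S\in\mathcal C$.
\end{theorem}

\textbf{Proof}. In the first case, \eqref{str2} gives $\nabla(\xi\circ S)=-\xi\circ F^B$. This 2-form is closed by the Bianchi identity, and $\xi(SQ)=\xi([M,N])=0$. The second case follows by exchanging $x$ and $y$. \hfill$\square$

\medskip
The forms \eqref{bal} correspond to $\xi=f(\cdot,M,\dots,M)$ and $\xi=f(\cdot,N,\dots,N)$.

From now on $\g$ is simple, conditions 1) and 2) hold, and $\la\,,\ra$ is minus the Killing form. In the real case, multilinear maps are extended to the complexification when necessary.

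By Kostant's theorem \cite{Ko}, the gradients of $r$ homogeneous generators of the algebra of invariant polynomials, evaluated at a regular element, form a basis of its centralizer. Hence the bundle $\m$ has a $\nabla^B$-parallel frame, the bundle $\n$ has a $\nabla^A$-parallel frame, and $\mathcal B$ consists of the forms
$$
I_{u,v}=\la u+v,S\ra,\qquad u\in\m,\ \ \nabla^Bu=0,\qquad v\in\n,\ \ \nabla^Av=0 .
$$
Since $\nabla^Bv=[S,v]$, formula \eqref{str2} yields
\begin{equation}\label{nI}
\nabla I_{u,v}=-\la u+v,F^B\ra-\la v,[S,S]\ra .
\end{equation}

Let $\mathcal O$ be the product of the complex adjoint orbits of $M$ and $N$. An \emph{invariant} is a polynomial function on $\mathcal O$ that is unchanged by simultaneous conjugation. For a map $f$ on $\mathcal O$ and $Y\in\g$, put
$$
\partial_Yf(M,N)=\frac{d}{dt}\Big|_{t=0}f(M,e^{t\ad Y}N).
$$
The gradient $f'$ of an invariant $f$ is defined by $\la f',Y\ra=\partial_Yf$. It is an equivariant function of $(M,N)$ with values in
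$$
H=(\m+\n)^\perp .
$$
We use two operations on invariants:
$$
(f_1,f_2)=\la f_1',f_2'\ra,\qquad (f_1,f_2,f_3)=\la f_1',[f_2',f_3']\ra .
$$
The invariant $P=-\la M,N\ra$ has gradient $P'=[M,N]$. Let $\mathcal A$ be the smallest linear space of invariants that contains $\Phi=(P,P)$ and is closed under both operations.

The following lemma is the central step. It involves only the algebra $\g$, and its proof is given in the appendix.

\begin{lemma}
There is a non-empty invariant Zariski open set $\mathcal W\subset\mathcal O$ on which:

a) $M$ is orthogonal to no root space of $\n$, and $N$ to no root space of $\m$;

b) $\g=H\oplus\m\oplus\n$;

c) the gradients $f'$, $f\in\mathcal A$, span $H$.
\end{lemma}

The next lemma connects $\mathcal A$ with conservation laws. Functions on $\mathcal O$ are now evaluated at $(M(U),N(U))$.

\begin{lemma}
For every $f\in\mathcal A$ there is a vector field $X_f$ on $V$ such that $SX_f=f'$ and $R(X_f)=0$ for all $R\in\mathcal C$.
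\end{lemma}

\textbf{Proof}. From $[\partial_Y,\partial_Z]=-\partial_{[Y,Z]}$ we have
$$
\la\partial_Yf',Z\ra=\la\partial_Zf',Y\ra-\la f',[Y,Z]\ra .
$$
Apply this when differentiating the two operations. The terms coming from $\la f',[Y,Z]\ra$ cancel, by invariance of the form for the first operation and by the Jacobi identity for the second. We obtain
\begin{equation}\label{grad}
(f_1,f_2)'=\partial_{f_1'}f_2'+\partial_{f_2'}f_1',\qquad
(f_1,f_2,f_3)'=\sum_{\rm cyc}\partial_{[f_2',f_3']}f_1' .
\end{equation}
Equivariance of $f'$ and \eqref{str1} also give
\begin{equation}\label{equiv}
\nabla^B_Xf'=\partial_{SX}f',\qquad \partial_Yf'=0\ \ (Y\in\n),\qquad \partial_Yf'=[Y,f']\ \ (Y\in\m).
\end{equation}

By condition 1), every $R\in\mathcal C$ can be written as $\la\xi,S\ra$ with $\xi:V\to\g$. Call an invariant $f$ \emph{good} if $\la\xi,f'\ra=0$ for all $\xi$ such that $\la\xi,S\ra\in\mathcal C$. Every $\xi$ orthogonal to the image of $S$ is allowed here, so a good $f$ has $f'=SX_f$ for some $X_f$. It remains to prove that all $f\in\mathcal A$ are good.

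Fix $\xi$ with $R=\la\xi,S\ra\in\mathcal C$, and put $\phi=\nabla^B\xi$. By \eqref{str2},
$$
\nabla R(Y,X)=\la\phi(Y),SX\ra-\la\xi,F^B(Y,X)\ra ,
$$
so $\la\phi(Y),SX\ra$ is skew. Let $f$ be good, or let $f=P$ and $X_P=Q$. In both cases $\la\xi,f'\ra$ is constant. Therefore
\begin{equation}\label{key}
\la\phi(X_f),SY\ra=-\la\phi(Y),f'\ra=\la\xi,\partial_{SY}f'\ra .
\end{equation}
For two such invariants, put $f=f_1$, $Y=X_{f_2}$ in \eqref{key} and symmetrize. The left side vanishes, and \eqref{grad} gives $\la\xi,(f_1,f_2)'\ra=0$. Thus $\Phi$ is good, and the first operation preserves goodness.

Now let $f_1,f_2,f_3$ be good and $X_i=X_{f_i}$. Differentiate the first expression in \eqref{tor}, using $d^BF^B=0$ and the fact that $\nabla^B$ has curvature $-\ad F^B$. This gives
$$
d(R\circ\Theta)(X_1,X_2,X_3)=\sum_{\rm cyc}\Big(\la\phi(X_1),S\Theta(X_2,X_3)\ra-\la\xi,[F^B(X_2,X_3),f_1']\ra\Big).
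$$
By \eqref{key}, \eqref{tor} and \eqref{equiv},
$$
\la\phi(X_1),S\Theta(X_2,X_3)\ra=\la\xi,[F^B(X_2,X_3),f_1']\ra+\la\xi,\partial_{[f_2',f_3']}f_1'\ra .
$$
The curvature terms cancel. Hence \eqref{crit} and \eqref{grad} give $\la\xi,(f_1,f_2,f_3)'\ra=0$, and the second operation also preserves goodness. \hfill$\square$

\medskip
\textbf{Remark 3}. Condition 3) was not used in Lemma 2. By Lemmas 1 and 2 it holds wherever $(M,N)\in\mathcal W$. So, after shrinking $V$, it excludes only the representations in which $(M,N)$ is confined to a proper invariant algebraic subset of $\mathcal O$.

\medskip
Let $V_0\subset V$ be the open set on which $(M,N)\in\mathcal W$.

\begin{theorem}
Let system \eqref{sys} have a regular Lax representation. Then:

1) $V_0$ is dense in $V$, and $\HH=S^{-1}(H)$ is a distribution of codimension $k$ on $V_0$;

2) every $R\in\mathcal C$ vanishes on $\HH$ and satisfies $R(Q)=0$, and the values of the forms \eqref{bal} span the annihilator of $\HH$ at each point of $V_0$;

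3) if $I_1,\dots,I_k\in\mathcal B$ are pointwise independent on a ball in $V_0$, then the zero-order characteristics on this ball are exactly the forms $R=s^aI_a$ whose coefficients satisfy
\begin{equation}\label{s}
ds^a=\mu^{ab}I_b,\qquad ds^a\wedge(I_a\circ\Theta)=0
\end{equation}
for some functions $\mu^{ab}=-\mu^{ba}$.
\end{theorem}

\textbf{Proof}. Let $G$ be the adjoint group of $\g$. Consider the map $(U,g)\mapsto(\Ad_gM,\Ad_gN)$ from $V\times G$ to the product of the two $G$-orbits. Modulo simultaneous conjugation, its differential sends a vector $X$ to $(0,[SX,N])$. So condition 3) of regularity says that this map is a submersion. Non-empty open subsets of its target are Zariski dense in $\mathcal O$. Hence $V_0$ is dense.

By Lemmas 1 and 2, on $V_0$ the space $H$ lies in the image of $S$, and all $R\in\mathcal C$ vanish on $\HH$. Since $\dim H=\dim\g-2r$, the codimension of $\HH$ is $k$. Since $[M,N]\in H$, we have $Q\in\HH$ and $R(Q)=0$. At a given point, $u+v$ can be any element of $H^\perp$, so the forms $I_{u,v}$ span the annihilator of $\HH$. This proves 1) and 2).

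Applying 2) on the smaller ball, we can write any characteristic there as $R=s^aI_a$. For a form of this kind, $R(Q)=0$ and
\begin{equation}\label{nR}
\nabla R=ds^a\otimes I_a+s^a\nabla I_a,\qquad d(R\circ\Theta)=ds^a\wedge(I_a\circ\Theta).
\end{equation}
Completing $I_1,\dots,I_k$ to a coframe, we see that $ds^a\otimes I_a$ is skew iff $ds^a=\mu^{ab}I_b$ with $\mu$ skew. Thus \eqref{crit} is equivalent to \eqref{s}. \hfill$\square$

\medskip
To count the solutions of \eqref{s}, we need one more algebraic fact.

\begin{lemma}
Let $r\ge2$ and $(M,N)\in\mathcal W$. Then no non-zero element of $\n$, and no non-zero element of $\m$, is orthogonal to $[H,H]$.
\end{lemma}

\textbf{Proof}. By symmetry it suffices to consider $0\ne v\in\n$. The skew form $\la v,[\cdot,\cdot]\ra$ on $\n^\perp$ has rank $2j$, where $j$ is the number of positive roots of $\n$ not vanishing on $v$. Its kernel is the sum of the root spaces of the roots that vanish on $v$.

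The subalgebra generated by $[v,\g]$ is a non-zero ideal, so it equals $\g$. Hence the roots not vanishing on $v$ have no common non-trivial zero, and $j\ge r$.

An isotropic subspace has codimension at least $j$, and in case of equality it contains the kernel. The subspace $H$ has codimension $r$ in $\n^\perp$. If it is isotropic, then $j=r$ and $H$ contains the kernel. For $r\ge2$ there are more than $r$ positive roots, so $H$ contains a root space of $\n$. This root space is orthogonal to $M$, contrary to Lemma 1a). \hfill$\square$

\medskip
Put $\HH^1=\HH+[\HH,\HH]+\Theta(\HH,\HH)$, and let $\kappa$ be the least codimension of $\HH^1$ at points of $V_0$. By \eqref{dR}, a form $I\in\mathcal B$ annihilates $\HH^1$ at a point iff two of the forms $dI$, $I\circ\Theta$, $\nabla I$ vanish on $\HH$ at that point. The third then vanishes as well.

\begin{theorem}
For a regular Lax representation,
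\begin{equation}\label{bound}
k\le\dim\mathcal B\le\dim\mathcal C\le k+\tfrac12\kappa(\kappa-1).
\end{equation}
If $r\ge2$, then $r\le k\le2r$ and $\kappa\le k-r$, so that
\begin{equation}\label{sharp}
k\le\dim\mathcal C\le k+\tfrac12(k-r)(k-r-1).
\end{equation}
Both bounds in \eqref{sharp} are attained for every such $\g$ and every $k$ between $r$ and $2r$.

If $r=1$, then $\dim\mathcal C=n-1$ for $n\le2$, while for $n=3$ this dimension is $2$ or $3$, and both values occur.
\end{theorem}

\textbf{Proof}. Theorem 2 gives $\dim\mathcal B\ge k$. Take a point $U_0\in V_0$ where $\HH^1$ has codimension $\kappa$. By \eqref{nR}, an element $R=s^aI_a$ of $\mathcal C$ is determined by $s^a(U_0)$ and $\mu^{ab}(U_0)$.

Differentiate the first equation in \eqref{s} and restrict it to $\HH$. This gives $\mu^{ab}dI_b|_\HH=0$. Evaluate the second equation on two vectors of $\HH$ and one arbitrary vector. This gives $\mu^{ab}(I_a\circ\Theta)|_\HH=0$. As $\mu$ is skew, each covector $\mu^{ab}(U_0)I_b$ therefore annihilates $\HH^1$. So the tensor $\mu^{ab}I_a\otimes I_b$ at $U_0$ lies in the second exterior power of the $\kappa$-dimensional annihilator of $\HH^1$. This proves \eqref{bound}.

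Let $r\ge2$. For each value $v\in\n$ at $U_0$, choose $u\in\m$ with $u+v\perp\m$ at $U_0$, and extend $u$ and $v$ to parallel sections. Since $F^B$ takes values in $\m$, formula \eqref{nI} gives $\nabla I_{u,v}=-\la v,[S,S]\ra$ at $U_0$. By Lemma 3, this form is non-zero on $\HH$ if $v\neq0$. We have found an $r$-dimensional space of covectors that annihilate $\HH$, none of which, except zero, annihilates $\HH^1$. Hence $0\le\kappa\le k-r$. The inequality $k\le2r$ is just $n\le\dim\g$.

If $r=1$, then $\kappa\le k=n-1\le2$, and \eqref{bound} gives the stated values. Examples 1, 3 and 4 below show that all the bounds are attained. \hfill$\square$

\begin{corollary}
For a regular Lax representation, the forms \eqref{bal} span all zero-order characteristics, and $\dim\mathcal C=k$, in each of the following cases:

1) $\HH^1$ has codimension at most $1$ at some point of $V_0$;

2) $r\ge2$ and $n\le\dim\g-r+1$;

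3) $r=1$ and $n\le2$.
\end{corollary}

\textbf{Proof}. In each case $\kappa\le1$, and \eqref{bound} applies. \hfill$\square$

\medskip
\textbf{Example 1}: Systems on a simple Lie group \cite{Lez}. Let $M$ and $N_0$ be constant regular semisimple elements, and consider
$$
(g_xg^{-1})_y+[M,\Ad_gN_0]=0,\qquad g\in G .
$$
Here $B=0$, $S=A=dg\,g^{-1}$, $N=\Ad_gN_0$, and $k=2r$. In \cite[Example 1]{Bal15}, $r$ independent characteristics were found. We show that there are exactly $2r$, all given by \eqref{bal}.

Both curvatures vanish, so
$$
\nabla I_{u,v}=-\la v,[S,S]\ra,\qquad I_{u,v}\circ\Theta=\la u+v,[S,S]\ra .
$$
For $r\ge2$, Lemma 3 shows that both forms vanish on $\HH$ only if $u=v=0$. Thus $\kappa=0$.

For $r=1$, take $I_1=\la M,dg\,g^{-1}\ra$, which is a contact form. The equation $ds^2=-\mu^{12}I_1$ then forces $\mu^{12}=0$, so both $s^a$ are constant.

\medskip
\textbf{Example 2}. The Pohlmeyer--Lund--Regge system has a regular representation with $r=1$ and $n=2$ \cite[Example 2]{Bal15}. It therefore has exactly one zero-order characteristic up to a factor, as stated without proof in \cite[Remark 9]{Bal15}.

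For $r\ge2$, Theorem 3 shows that a regular representation needs at least $\dim\g-r$ fields. This is the number of fields in the homogeneous sine-Gordon models \cite{FP}. Every regular system with this number of fields has exactly $r$ independent zero-order characteristics.

\medskip
\textbf{Example 3}: Sharpness for $r\ge2$. Let $\h$ be a Cartan subalgebra, $\pi$ the orthogonal projection onto $\h$, and $M,N_0\in\h$ regular elements. Choose a subspace $\h_1\subset\h$ of dimension $l$, $0\le l\le r$.

The fields are a point $N$ of the adjoint orbit of $N_0$, close to $N_0$, and a vector $\sigma\in\h_1$. Let $\eta$ be an $\h_1$-valued 1-form on the orbit. Near $N_0$ the map $\pi:\n\to\h$ is bijective, so the equations
$$
dN=[A,N],\qquad \pi A=d\sigma+\eta
$$
determine a unique 1-form $A$. It maps each tangent space isomorphically onto the fixed subspace $\h^\perp\oplus\h_1$, which contains $[M,N]$. Therefore
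$$
D_y(A_\alpha U^\alpha_x)+[M,N]=0
$$
is a chiral-type system. It has a regular Lax representation with $B=0$, $S=A$, and $k=r+l$. Since $I_{u,0}=\la u,d\sigma+\eta\ra$, we have $\dim\mathcal B\le r+l$, and hence $\dim\mathcal B=k$.

Take $\eta=0$. Then the system contains the equations $\sigma^i_{xy}=0$, where $\sigma^i$ are linear coordinates on $\h_1$, and $d\sigma^i\in\mathcal B$. The identities
$$
\sigma^i\sigma^j_{xy}-\sigma^j\sigma^i_{xy}=D_y(\sigma^i\sigma^j_x)-D_x(\sigma^j\sigma^i_y)
$$
give $l(l-1)/2$ characteristics $\sigma^id\sigma^j-\sigma^jd\sigma^i$. A basis of $\mathcal B$ is pointwise independent on $V_0$, and every non-trivial combination of these new forms has non-constant coefficients in it. So they are independent modulo $\mathcal B$, and the upper bound in \eqref{sharp} is attained.

For the lower bound, fix $N$ with $(M,N)\in\mathcal W$. Whatever $\eta$ is, $\HH$ projects onto the subspace $[H,N]$ of the tangent space of the orbit. Its dimension is $\dim\g-2r\ge r^2$. So we can choose $\eta$ such that the $l$ components of $d\eta$ are linearly independent on this subspace. Suppose that $I_{u,v}$ annihilates $\HH^1$ at such a point. Then \eqref{nI} and Lemma 3 give $v=0$. Now $dI_{u,0}=\la u,d\eta\ra$ gives $u\perp\h_1$, that is, $I_{u,0}=0$. Thus $\kappa=0$ and $\dim\mathcal C=k$.

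\medskip
\textbf{Example 4}: An additional conservation law for $r=1$. Let $U=(\theta,p,q)$, $0<\theta<\pi$, and put
$$
a=\frac{q_x-p_x\cos\theta}{\sin^2\theta},\qquad b=\frac{q_y\cos\theta-p_y}{\sin^2\theta}.
$$
The system
\begin{gather*}
\Delta^1=\theta_{xy}+(1-ab)\sin\theta=0,\\
\Delta^2=(a\cos\theta)_y-b_x=0,\qquad \Delta^3=a_y-(b\cos\theta)_x=0
\end{gather*}
has the form \eqref{sys}. Identify $\mathfrak{so}(3)$ with $\mathbb R^3$ and its vector product, and take
$$
M=e_3,\quad N=e_1\sin\theta+e_3\cos\theta,\quad \widetilde A=\theta_xe_2+aN+M,\quad \widetilde B=bM+N .
$$
The scalar products of $D_y\widetilde A-D_x\widetilde B+[\widetilde A,\widetilde B]$ with $e_2,M,N$ equal $\Delta^1,\Delta^2,\Delta^3$. So this is a regular Lax representation, and $\mathcal B$ is spanned by $dp$ and $dq$. By the definitions of $a$ and $b$,
$$
q\Delta^2-p\Delta^3=D_y\big((q\cos\theta-p)a\big)-D_x\big((q-p\cos\theta)b\big).
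$$
Thus $q\,dp-p\,dq$ is a third characteristic, and $\dim\mathcal C=3$.

\section{Conclusion}

For regular Lax representations, the forms \eqref{bal} span the values of all zero-order characteristics at a generic point. Any further characteristic comes from a non-constant solution of \eqref{s}. Such solutions are impossible when $n\le\dim\g-r+1$ for $r\ge2$, or $n\le2$ for $r=1$. They do occur for every larger $n\le\dim\g$, and Theorem 3 gives their greatest possible number.

The converse theorem does not cover $M$ or $N$ that are not regular semisimple. Nor does it cover reductions violating condition 3), such as the abelian affine Toda systems of higher rank. For non-regular semisimple $M$ and $N$, we expect the characteristics of Theorem 1 to take the place of \eqref{bal}, but we have not proved this.

\section{Appendix}

This section contains the proof of Lemma 1. Here $\g$ is complex and Greek letters $\alpha,\beta,\gamma$ denote positive roots.

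Let $K$ be a maximal compact subgroup of the adjoint group, and $T\subset K$ a maximal torus. Their Lie algebras are $\mathfrak k$ and $\mathfrak t$. The form $\la\,,\ra$ is positive on $\mathfrak k$, and $\mathfrak k=\mathfrak t\oplus\p$, where $\p=\bigoplus_\beta\p_\beta$ is the sum of the real root planes. Choose representatives $M_0,N_0\in\mathfrak t_{\mathbb C}$ of the two orbits. The map $gT\mapsto(M_0,\Ad_gN_0)$ identifies the flag manifold $\mathcal F=K/T$ with a Zariski dense subset of $\{M_0\}\times\Ad_GN_0$.

The orbit of $M_0$ spans $\g$, so its generic point is orthogonal to no root space of $\mathfrak t_{\mathbb C}$. Together with the symmetric statement, this gives a) on a non-empty invariant Zariski open set. If a) holds, an element of $\n$ commuting with $M$ is annihilated by all roots, so $\m\cap\n=0$. At points of $\mathcal F$, the space $\m+\n$ is the complexification of a subspace of $\mathfrak k$, so the form is non-degenerate on it. Hence b) also holds generically.

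Let $j$ be the greatest dimension of the span of $df$, $f\in\mathcal A$, at points of $\mathcal F$. Since all $f'$ lie in $H$, for c) it suffices to prove that
\begin{equation}\label{rank}
j\ge\dim\g-2r .
\end{equation}

\medskip
\textbf{Step 1: basic functions.} Give $\mathcal F$ the normal Riemannian metric. Its geodesics through $gT$ are the curves $ge^{tz}T$, $z\in\p$. For a complex-valued real-analytic function $\varphi$ on an open subset of $\mathcal F$, define $\varphi'$ by
$$
\la\varphi'(x),Y\ra=\frac d{dt}\Big|_{t=0}\varphi(e^{tY}x),\qquad Y\in\mathfrak k .
$$
This extends both operations to such functions. The first one is the bilinear scalar product of Riemannian gradients.

Choose $f_1,\dots,f_j\in\mathcal A$ with $\omega=df_1\wedge\dots\wedge df_j\not\equiv0$. The set where $\omega\ne0$ is dense. Call $\varphi$ \emph{basic} if $d\varphi\wedge\omega=0$. All elements of $\mathcal A$ are basic.

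Where $\omega\ne0$, a basic function is locally a holomorphic function of $f_1,\dots,f_j$, as one sees by extending it holomorphically. By the chain rule and continuity, both operations therefore preserve basic functions. To prove \eqref{rank}, it is enough to find $\dim\g-2r$ basic functions with independent differentials on an open set.

\medskip
\textbf{Step 2: distances to fixed points.} Let $q=gT$, where $g$ normalizes $T$. In the normal coordinates $z\mapsto ge^zT$,
$$
\Phi=\la Jz,Jz\ra+O(|z|^3),\qquad J=\ad(\Ad_g^{-1}M_0)\,\ad N_0 .
$$
The operator $J$ is symmetric and invertible on $\p_{\mathbb C}$, because $M_0$ and $N_0$ are regular.

Apply $f\mapsto(\Phi,f)$ repeatedly, starting from $\Phi$. We obtain elements of $\mathcal A$ whose leading terms are non-zero multiples of $\la J^{2i}z,z\ra$, $i\ge1$. By the Cayley--Hamilton theorem, some $f\in\mathcal A$ equals $\varrho+O(|z|^3)$, where $\varrho=|z|^2/2$.

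Suppose that $f=\varrho+h+O(|z|^{i+1})$, where $h$ is homogeneous of degree $i\ge3$. By the Gauss lemma, the Riemannian gradient of $\varrho$ is the Euler vector field. Hence
$$
(f,f)-2f=(2i-2)h+O(|z|^{i+1}).
$$
Subtracting $\big((f,f)-2f\big)/(2i-2)$ from $f$ removes $h$ and leaves us in $\mathcal A$. Thus elements of $\mathcal A$ approximate $\varrho$ to any order. The analytic form $d\varrho\wedge\omega$ vanishes to infinite order at $q$, so it is zero near $q$.

By analytic continuation, $d|z|^2\wedge\exp_q^*\omega=0$ on the whole tangent space $T_q\mathcal F$. Consequently, \emph{the length of any non-vanishing analytic local right inverse of $\exp_q$ is a basic function}.

\medskip
\textbf{Step 3: one function for each root.} Fix $\beta$, and let $\p'$ be the sum of the other root planes. Let $w$ run over the unit circle of $\p_\beta$. Choose $\ell>0$ such that $\ell w$ is conjugate to $\frac{\pi i}2\beta^\vee$, where $\beta^\vee$ is the coroot. Then $e^{\ell w}$ represents the reflection in $\beta$, and the point $q=e^{\ell w}T$ does not depend on $w$.

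The space $\p'$ is invariant under $\ad w$. The eigenvalues of $\ell\ad w$ have modulus at most $3\pi/2$, since Cartan integers have modulus at most $3$. Hence the operator
$$
E_w=\frac{e^{\ell\ad w}-1}{\ell\ad w}
$$
is invertible on $\p'$. For $t\in\mathbb R$ and $Y\in\p'$, consider the point
$$
\Psi(w,t,Y)=e^{\ell w}\exp\big(-(\ell-t)w+Y\big)\,T .
$$
It is the image under $\exp_q$ of a vector of length $\sqrt{(\ell-t)^2+|Y|^2}$. For small $t$ and $Y$, it is close to the base point $T$. By the formula for the differential of the group exponential, its normal coordinates there are
$$
tw+E_wY+O(t^2+|Y|^2).
$$

The equation $\Psi(w,\varepsilon t,\varepsilon Y)=e^{\varepsilon z}T$, written in these coordinates and divided by $\varepsilon$, is therefore an analytic equation of the form
$$
z=tw+E_wY+O(\varepsilon).
$$
Let $z_\beta$ be the component of $z$ in $\p_\beta$, and suppose that $z_\beta\ne0$. At $\varepsilon=0$ the equation has the solution
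$$
t=|z_\beta|,\qquad w=\hat z_\beta:=z_\beta/|z_\beta|,\qquad Y=E_w^{-1}(z-z_\beta).
$$
The Jacobian with respect to $(w,t,Y)$ is block triangular and invertible. By the implicit function theorem, the solution continues analytically in $(\varepsilon,z)$ near $(0,z^0)$, for any $z^0$ with $z^0_\beta\ne0$.

For a fixed small $\varepsilon>0$, this solution defines a local right inverse of $\exp_q$. By Step 2, the function
\begin{equation}\label{phi}
\varphi_\beta(e^{\varepsilon z}T)=\ell-\sqrt{(\ell-\varepsilon t)^2+\varepsilon^2|Y|^2}=\varepsilon|z_\beta|+O(\varepsilon^2)
\end{equation}
is basic. Differentiation gives $\varphi_\beta'=\hat z_\beta+O(\varepsilon)$. Both remainders are analytic in $(\varepsilon,z)$.

\medskip
\textbf{Step 4: the phases.} Write each non-simple positive root as a sum $\gamma=\alpha+\beta$ of two positive roots, in one chosen way. If all components of $z^0$ are non-zero, the basic function $\psi_\gamma=(\varphi_\gamma,\varphi_\alpha,\varphi_\beta)$ is defined, and
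$$
\psi_\gamma=\la\hat z_\gamma,[\hat z_\alpha,\hat z_\beta]\ra+O(\varepsilon)
=c_\gamma\cos(\theta_\alpha+\theta_\beta-\theta_\gamma+c'_\gamma)+O(\varepsilon).
$$
Here $\theta_\beta$ is the polar angle in $\p_\beta$, and $c_\gamma,c'_\gamma$ are constants. We have $c_\gamma\ne0$ because $[\g_\alpha,\g_\beta]=\g_\gamma$.

The linear forms $\theta_\alpha+\theta_\beta-\theta_\gamma$ are independent, since they are triangular with respect to the height of $\gamma$. Choose $z^0$ so that none of the cosines equals $\pm1$. Then the limits of $\varepsilon^{-1}\varphi_\beta$ and $\psi_\gamma$ as $\varepsilon\to0$ have independent differentials with respect to $z$ at $z^0$. The remainders are analytic, so the same holds for small $\varepsilon>0$.

There are $(\dim\g-r)/2$ functions $\varphi_\beta$ and $(\dim\g-r)/2-r$ functions $\psi_\gamma$. Their total number is $\dim\g-2r$. This proves \eqref{rank} and Lemma 1. \hfill$\square$

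\end{document}
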